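# Cut algebras are normal or have depth one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cut algebra of any graph is either normal or has depth one. In particular, it is Cohen–Macaulay if and only if it is normal, which is one of the equivalences conjectured by Sturmfels and Sullivant. It follows that Ohsugi's list of normal Gorenstein cut algebras contains all Gorenstein cut algebras. We then sharpen the results of Koley and Römer. We compute the regularity of every Cohen–Macaulay cut algebra, classify the graphs of regularity at most 7, and determine the canonical module of every cycle.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $m=|E|\ge1$, and let $\mathbb K$ be a field. For $A\subseteq V$, let $\delta(A)$ be the set of edges with exactly one end in $A$. Write $\delta_A$ for its incidence vector and put $g_A=(\delta_A,1)$. These vectors generate a monoid $M\subseteq\mathbb Z^E\times\mathbb Z$. The *cut algebra* is $R=\mathbb K[G]=\mathbb K[M]$, graded by the last coordinate. It has dimension $m+1$. We denote its graded maximal ideal by $\mathfrak n$ and its normalization by $\overline R$.

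Sturmfels and Sullivant [SS, Conjecture 3.7] conjectured that three conditions are equivalent: $R$ is normal; $R$ is Cohen–Macaulay; $G$ has no $K_5$ minor.

### Previous results

Normality implies the other two conditions, by Hochster's theorem and [SS]. Ohsugi showed that normality is minor-closed [O1] and classified the normal Gorenstein cut algebras [O2]. Koley and Römer [KR, §4] showed that a $K_5$ minor prevents seminormality. Lasoń and Michałek [LM] then proved that seminormality and normality coincide. Recently Lee [L] proved that normality for all $K_5$-minor-free graphs is equivalent to Seymour's planar edge-colouring conjecture.

It is known that $\mathbb K[K_5]$ has depth one ([SS, Table 1], [RS, Example 7.2]). The statement that every $K_5$ minor prevents Cohen–Macaulayness is attributed to [SS] in [RS] and in [KR, §3]. However, the argument in [SS] is given only for normality. It passes to an algebra retract, and Cohen–Macaulayness is not in general inherited by retracts (see [RS, §2.4]). We know of no earlier proof of that statement.

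For the Castelnuovo–Mumford regularity, put
$$
\rho(G)=\begin{cases}m-1&\text{if $G$ is bipartite,}\\ m-2&\text{if $G$ is triangle-free and not bipartite,}\\ m-3&\text{if $G$ contains a triangle.}\end{cases}
$$
Assuming that $R$ is normal, Koley and Römer proved $\operatorname{reg}R=\rho(G)$ in the first and third cases, and $m-3\le\operatorname{reg}R\le m-2$ in the second [KR, Proposition 6.1, Theorem 6.3]. They obtained equality for ring graphs and classified the graphs of regularity at most 4. They asked for the canonical modules of cycles and for a continuation of the classification [KR, Problems 7.1, 7.2].

### New results

**Theorem A.** *If $G$ has a $K_5$ minor, then $H^1_{\mathfrak n}(R)_4\ne0$. For every graph $G$, either $R$ is normal or $\operatorname{depth}R=1$.*

**Corollary B.** *Let $G$ be any graph.*

1. *The following are equivalent: $R$ is normal; $R$ is Cohen–Macaulay; $R$ satisfies Serre's condition $(S_2)$; $\operatorname{depth}R\ge2$. In particular, Cohen–Macaulayness is minor-closed and independent of $\mathbb K$.*
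2. *$R$ is Gorenstein if and only if $G$ has no $K_5$ minor and is either bridgeless and chordal, or bipartite without induced cycles of length at least 6.*
3. *If $G$ has a $K_5$ minor, then $R$ has projective dimension $2^{|V|-1}-1$ over the polynomial ring with one variable for each bipartition of $V$.*

Part 3 determines the six projective dimensions left blank in [SS, Table 1]: all equal 31.

**Theorem C.**

1. *For every graph, $\operatorname{reg}R\ge\operatorname{reg}\overline R\ge m-3$.*
2. *If $G$ has no $K_5$ minor, then $\operatorname{reg}\overline R=\rho(G)$.*
3. *If $\operatorname{depth}R\ge2$, in particular if $R$ is normal, then $\operatorname{reg}R=\rho(G)$.*
4. *For every graph and every $r\le7$, we have $\operatorname{reg}R=r$ if and only if $\rho(G)=r$.*

**Theorem D.** *Let $G=C_n$ with $n\ge4$. For $F\subseteq E$, let $w_{F,k}=(x,k)$, where $x_e=k-1$ for $e\in F$ and $x_e=1$ otherwise. The canonical module of $R$ is minimally generated by the monomials with exponents in*
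$$
\{w_{F,k}:\ |F|\text{ odd},\ \ 2\le k\le n-2,\ \ k\equiv n\ (\mathrm{mod}\ 2)\}.
$$
*Hence the Cohen–Macaulay type is $2^{n-1}\lfloor (n-3)/2\rfloor$ for odd $n$, and one more than this for even $n$.*

Section 7 shows that the formula $\operatorname{reg}R=\rho(G)$ cannot hold for all graphs, since the regularity can be exponential in $m$. We do not prove that $K_5$-minor-free graphs have normal cut algebras. That part of the Sturmfels–Sullivant conjecture remains open.

## 2. Preliminaries

Let $L=\mathbb ZM$ and $C=\mathbb R_{\ge0}M$, so that $\overline R=\mathbb K[L\cap C]$. A *hole* is an element of $(L\cap C)\setminus M$. We use the following known results.

**(F1)** [O1, (1)] An integer vector $(x,k)$ lies in $L$ if and only if $x$ has even sum on every cycle. Equivalently, the edges with $x_e$ odd form a cut.

**(F2)** [BM] If $G$ has no $K_5$ minor, then $C$ is defined by the inequalities $0\le x_e\le k$ and
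$$
\sum_{e\in F}(k-x_e)+\sum_{e\in Z\setminus F}x_e\ \ge\ k,
$$
where $Z$ is the edge set of a cycle and $F\subseteq Z$ has odd size. The interior of $C$ is given by the corresponding strict inequalities.

**(F3)** [LM, Theorem 2] If $G$ has no $K_5$ minor, then there are only finitely many holes. This rests on work of Fu and Goddyn [FG] and on the four colour theorem.

**(F4)** (Hochster, Danilov, Stanley; see [BH, Theorem 6.3.5].) The ring $\overline R$ is Cohen–Macaulay. Its canonical module is spanned by the monomials with exponents in $L\cap\operatorname{int}C$.

The *switching* $\sigma_A$ is the linear involution that replaces $x_e$ by $k-x_e$ for $e\in\delta(A)$ and fixes the other coordinates of $(x,k)$. Since $\sigma_A(g_B)=g_{A\triangle B}$, it preserves $M$, $L$ and $C$.

By recording which of $k$ chosen vertex sets contain a given vertex, we see that
$$
(x,k)\in M\iff \text{some }\varphi:V\to2^{\{1,\dots,k\}}\text{ has }|\varphi(u)\triangle\varphi(v)|=x_{uv}\text{ for all }uv\in E.\tag{1}
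$$

**Lemma 1.** *Let $z\in L\setminus M$. Suppose that for every $A\subseteq V$ there is an integer $t\ge0$ with $z+tg_A\in M$. Then $H^1_{\mathfrak n}(R)_{\deg z}\ne0$ and $\operatorname{depth}R=1$.*

*Proof.* The monomial with exponent $z$ has nonzero class in $\mathbb K[L]/R$. This class is killed by a power of each generator of $\mathfrak n$. Those generators are units in $\mathbb K[L]$, so all local cohomology of $\mathbb K[L]$ vanishes. Hence $H^1_{\mathfrak n}(R)\cong H^0_{\mathfrak n}(\mathbb K[L]/R)$, which is nonzero in degree $\deg z$. Since $R$ is a domain of positive dimension, its depth is exactly one. ∎

## 3. Minimal models of $K_5$

A vertex set is *connected* if it is nonempty and induces a connected subgraph. Disjoint sets $X,Y$ are *adjacent*, written $X\sim Y$, if an edge joins them. A *model* is a list $(B_1,\dots,B_5)$ of disjoint, connected, pairwise adjacent sets, called *branch sets*.

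In Sections 3 and 4 we assume that $G$ has a $K_5$ minor. Fix a model that minimizes $\sum_i|B_i|$ and, subject to this, minimizes $\sum_i i\,|B_i|$. In particular, there is no model on a proper subset of $\bigcup_iB_i$.

**Proposition 2.** *Let $\emptyset\ne W\subseteq\bigcup_iB_i$. Call the vertex sets of the components of the graphs $G[W\cap B_i]$ the* parts *of $W$. Partition each part into connected sets, called* pieces. *Then there is a piece $P$ such that every part not containing $P$ has at most one piece adjacent to $P$.*

A *split* of $B_i$ is a partition of $B_i$ into two connected sets, its *sides*. Any two disjoint connected subsets of $B_i$ extend to a split: repeatedly add an unassigned vertex to a set adjacent to it.

A set disjoint from $B_i$ *spans* a split if it is adjacent to both sides. Another branch set is *shared* if it spans the split. Otherwise it is *private* to the one side adjacent to it. A split is *heavy* if it has two shared branch sets.

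**Lemma 3.** *Each side of a split has a private branch set, so at most two branch sets are shared. In a heavy split of $B_i$, both private branch sets have index greater than $i$.*

*Proof.* If one side had no private branch set, the other side could replace $B_i$, giving a smaller model.

In a heavy split $\{S,S'\}$, the side $S$ has exactly one private branch set $B_j$. Replace $B_i$ by $S'$ and $B_j$ by $B_j\cup S$. The result is a model on the same vertices, and the weighted sum changes by $(j-i)|S|$. Hence $j>i$. ∎

**Lemma 4.** *Two disjoint connected subsets of one branch set $B_j$ cannot span the same split of another branch set $B_i$.*

*Proof.* Suppose they do, and extend them to a split of $B_j$. The four sides of the two splits are then pairwise adjacent.

Let $\mathcal T$ consist of the other three branch sets. Assign each member of $\mathcal T$ to a side of $B_i$ adjacent to it. By Lemma 3 both sides receive a member. So exactly one of the three pairs in $\mathcal T$ is assigned to a single side. The same holds for $B_j$.

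Some pair in $\mathcal T$ is therefore separated by both assignments. Its union is connected and adjacent to all four sides. This gives a model avoiding the third member of $\mathcal T$, a contradiction. ∎

*Proof of Proposition 2.* Suppose that every piece $P$ is adjacent to two different pieces of some part $Q(P)$ not containing $P$. Different parts in one branch set are nonadjacent, so $P$ and $Q(P)$ lie in different branch sets.

**Step 1: assigning pieces to tree edges.** Choose a spanning tree in each piece. Extend these to spanning trees of the parts, and then to a spanning tree $T_i$ of each $G[B_i]$. A *link* is an edge of some $T_i$ joining two different pieces. If $B_i$ contains $n_i\ge1$ pieces, then $T_i$ has at most $n_i-1$ links. Deleting a link from $T_i$ defines a split of $B_i$, and each piece in $B_i$ lies within one side.

For each piece $P$, choose neighbours of $P$ in two different pieces of $Q(P)$. The tree path between them stays in $Q(P)$, so it contains a link. Call one such link $\tau(P)$. Then $P$ spans the split defined by $\tau(P)$.

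By Lemma 4, pieces with the same image under $\tau$ lie in different branch sets. By Lemma 3, a link therefore has at most two preimages. Call a link *double* if it has two. The split of a double link is heavy, and each of its two shared branch sets contains one preimage.

**Step 2: each $T_i$ has at most one double link.** Suppose that $e_1,e_2$ are two double links of $T_i$. Deleting them leaves three connected sets $Z_1,Z_2,Z_3$, where $e_1$ joins $Z_1$ to $Z_2$ and $e_2$ joins $Z_2$ to $Z_3$.

Let $D_1$ be the branch set private to $Z_1$ in the split of $e_1$. Let $D_3$ be the branch set private to $Z_3$ in the split of $e_2$. Among $Z_1,Z_2,Z_3$, the set $D_1$ is adjacent only to $Z_1$, and $D_3$ only to $Z_3$. Thus $D_1\neq D_3$, and neither is shared in either split. The remaining two branch sets, $X$ and $Y$, are the shared sets of both splits.

Let $P_1,P_2\subseteq X$ be the pieces with $\tau(P_1)=e_1$ and $\tau(P_2)=e_2$. We have $P_1\sim Z_1$, and by Lemma 4 the piece $P_1$ does not span the split of $e_2$. Hence $P_1\not\sim Z_3$, which forces $P_1\sim Z_2$. Symmetrically, $P_2$ is adjacent to $Z_2$ and $Z_3$. The same argument shows that $Y$ is adjacent to each of $Z_1,Z_2,Z_3$.

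Extend $P_1,P_2$ to a split $\{X_1,X_2\}$ of $X$, with $P_1\subseteq X_1$ and $P_2\subseteq X_2$. After exchanging the roles of $e_1$ and $e_2$ if necessary, we have $X_2\sim Y$. Then $Z_2,Z_3,X_2,Y$ are pairwise adjacent.

- If $D_3\sim X_1$, then $D_3\cup X_1$ completes these four sets to a model avoiding $Z_1$.
- Otherwise $D_3\sim X_2$, and $D_3\cup D_1\cup Z_1$ completes them to a model avoiding $X_1$.

Both cases contradict minimality.

**Step 3: counting.** Let $I=\{i:n_i\ge1\}$, which is nonempty. By Steps 1 and 2, for $i\in I$ at most $(n_i-1)+1=n_i$ pieces are mapped into $T_i$. There are $\sum_{i\in I}n_i$ pieces in total, so equality holds for every $i\in I$. In particular, each such $T_i$ has a double link.

The corresponding heavy split has two private branch sets of index greater than $i$, so $i\le3$. It also has two shared branch sets, whose indices lie in $I$. Hence $I=\{1,2,3\}$. For each $i\in I$, the shared branch sets are the other two of $B_1,B_2,B_3$, and the private ones are $B_4,B_5$.

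Write these three splits as $B_i=X_i\sqcup Y_i$, with $X_i\sim B_4$ and $Y_i\sim B_5$. Note that $X_i\sim Y_i$. Let $i\ne j$ belong to $I$. A piece in $B_j$ spans the split of $B_i$, so one of $X_j,Y_j$ is adjacent to both $X_i$ and $Y_i$. The other is adjacent to at least one of them, because $B_i$ spans the split of $B_j$. Thus
$$
\text{at most one of the pairs }X_iX_j,\ X_iY_j,\ Y_iX_j,\ Y_iY_j\text{ is nonadjacent.}\tag{2}
$$

**Step 4: a smaller model.** From here on the order of the indices plays no role.

Suppose that $X_1,X_2,X_3$ are pairwise adjacent. By (2) we may assume $X_1\sim Y_2$. Then
$$
X_1,\quad X_2,\quad X_3,\quad B_4,\quad B_5\cup Y_2\cup Y_3
$$
is a model avoiding $Y_1$. The case of pairwise adjacent $Y_1,Y_2,Y_3$ is symmetric.

So two of the $X_i$ are nonadjacent, and so are two of the $Y_i$. By (2) the two index pairs differ, and we may assume $X_1\not\sim X_2$ and $Y_2\not\sim Y_3$. Again by (2), we have $X_1\sim X_3$ or $Y_1\sim Y_3$. The simultaneous exchange $X\leftrightarrow Y$, $1\leftrightarrow3$, $4\leftrightarrow5$ preserves our assumptions, so we may assume $Y_1\sim Y_3$. Now (2) gives
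$$
Y_1\sim X_2,\qquad Y_1\sim Y_2,\qquad Y_3\sim X_2,\qquad Y_2\sim X_3.
$$
Therefore
$$
B_5,\quad Y_1,\quad Y_3,\quad B_4\cup X_2,\quad Y_2\cup X_3
$$
is a model avoiding $X_1$. This contradiction completes the proof. ∎

## 4. Proof of Theorem A

For $W\subseteq\bigcup_iB_i$, let $F_W$ be the set of edges with both ends in the same set $W\cap B_i$. Define
$$
z_W=(x,4),\qquad x_e=\begin{cases}0&e\in F_W,\\2&e\notin F_W.\end{cases}
$$
By (F1), $z_W\in L$. For $G=K_5$ this is the hole used in [KR, Theorem 4.3].

A *$W$-colouring* is a map $c:V\to\{1,2,3,4\}$ such that, for every edge $uv$, we have $c(u)=c(v)$ if and only if $uv\in F_W$.

**Lemma 5.** *If $z_W\in M$, then a $W$-colouring exists.*

*Proof.* Take $\varphi$ as in (1). On each component of $G$, the sizes $|\varphi(v)|$ have the same parity. Replacing $\varphi(v)$ by $\varphi(v)\triangle\{1\}$ on some components, we make all sizes odd. Each $\varphi(v)$ is then either a singleton $\{c(v)\}$ or its complement in $\{1,2,3,4\}$. Two such sets have symmetric difference of size 0 or 4 if their colours agree, and of size 2 otherwise. So $c$ is a $W$-colouring. ∎

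For $W=\bigcup_iB_i$ there is no $W$-colouring, since the five branch sets would need distinct colours. Fix an inclusion-minimal set $W\subseteq\bigcup_iB_i$ with no $W$-colouring. By Lemma 5, $z_W\notin M$.

**Lemma 6.** *For every $A\subseteq V$ there is an integer $t\ge0$ with $z_W+tg_A\in M$.*

*Proof.* We have $\sigma_A(z_W)=(y,4)$, where
$$
y_e=\begin{cases}0&e\in F_W\setminus\delta(A),\\4&e\in F_W\cap\delta(A),\\2&e\notin F_W.\end{cases}
$$
Since $\sigma_A(z_W+tg_A)=(y,4+t)$, it suffices to show that $(y,k)\in M$ for some $k\ge4$.

If $W=\emptyset$, then $\varphi(v)=\{v\}$ shows that $(y,|V|)\in M$.

Now let $W\ne\emptyset$. Take as pieces the components of the graph $(W,F_W\setminus\delta(A))$. Each piece lies inside $A$ or inside its complement. Let $P$ be a piece given by Proposition 2, and let $Q_0$ be the part containing it. By the minimality of $W$, there is a $(W\setminus P)$-colouring $c$.

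We give every vertex a sign. Vertices outside $W$ are positive. In each part $Q$, the vertices of $Q\cap A$ receive one sign and those of $Q\setminus A$ receive the other. There are two ways to do this for each part, and we choose as follows.

- In $Q_0$, make $P$ positive. Every edge from $P$ to $Q_0\setminus P$ lies in $F_W\cap\delta(A)$, so its other end is negative.
- In every other part, make all neighbours of $P$ positive. This is possible because they lie in a single piece.

Define $\varphi:V\to2^{\{1,\dots,5\}}$ by
$$
\varphi(v)=\begin{cases}\{5\}&v\in P,\\ \{c(v)\}&v\notin P,\ v\text{ positive},\\ \{1,2,3,4\}\setminus\{c(v)\}&v\text{ negative}.\end{cases}
$$
We check that $d=|\varphi(u)\triangle\varphi(v)|$ equals $y_{uv}$ for every edge $uv$.

- If $u,v\in P$, then $d=0=y_{uv}$.
- If $u\in P$ and $v\in Q_0\setminus P$, then $v$ is negative, and $d=4=y_{uv}$.
- If $u\in P$ and $v\notin Q_0$, then $v$ is positive and $uv\notin F_W$, so $d=2=y_{uv}$.
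- If $u,v\notin P$ and $uv\notin F_W$, then $c(u)\ne c(v)$. So $d=2=y_{uv}$, whatever the signs.
- If $u,v\notin P$ and $uv\in F_W$, then $uv\in F_{W\setminus P}$, so $c(u)=c(v)$. The ends lie in one part, so their signs differ exactly when $uv\in\delta(A)$. Hence $d=4$ in that case and $d=0$ otherwise, as required.

By (1), $(y,5)\in M$. ∎

*Proof of Theorem A.* If $G$ has a $K_5$ minor, Lemmas 1 and 6 give $H^1_{\mathfrak n}(R)_4\ne0$ and $\operatorname{depth}R=1$.

Suppose instead that $G$ has no $K_5$ minor and that $R$ is not normal. Choose a hole $z$. By (F3), $z+tg_A\in M$ for every $A$ and all large $t$. Lemma 1 again gives depth one. ∎

*Proof of Corollary B.* (1) Normality implies Cohen–Macaulayness by (F4). This implies $(S_2)$, which gives $\operatorname{depth}R\ge2$ because $\dim R\ge2$. Theorem A closes the circle. Normality is a property of $M$ alone, and it is minor-closed by [O1, Corollary 2.4].

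(2) By [O2, Theorem 3.4], the listed graphs are exactly those for which $R$ is normal and Gorenstein. By (1), every Gorenstein cut algebra is normal.

(3) This follows from Theorem A and the Auslander–Buchsbaum formula. ∎

## 5. Regularity

From now on $G$ is again arbitrary. Recall that $\operatorname{reg}N=\max\{i+j:H^i_{\mathfrak n}(N)_j\ne0\}$ for a finitely generated graded $R$-module $N$. Let $\kappa(G)$ be the least degree of a point of $L\cap\operatorname{int}C$. By (F4) and local duality,
$$
\operatorname{reg}\overline R=m+1-\kappa(G).\tag{3}
$$
Write $\mathbf 1$ and $\mathbf 2$ for the constant vectors in $\mathbb Z^E$. The switching step in the next proof also appears in [LM, Theorem 4].

**Lemma 7.** *If $G$ is bipartite, then $\kappa(G)=2$. Otherwise $\kappa(G)=3$ if $(\mathbf 2,3)\in\operatorname{int}C$, and $\kappa(G)=4$ if not.*

*Proof.* The average of all the $g_A$ is $(\frac12\mathbf 1,1)$, so this point is interior. Hence $(\mathbf 2,4)\in L\cap\operatorname{int}C$, and $\kappa(G)\le4$.

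An interior lattice point $(x,k)$ satisfies $1\le x_e\le k-1$, so $k\ge2$. In degree 2 the only candidate is the interior point $(\mathbf 1,2)$. By (F1), it lies in $L$ exactly when $G$ is bipartite.

In degree 3, a candidate has $x\in\{1,2\}^E$. By (F1), the edges with $x_e=1$ form a cut $\delta(A)$, and then $\sigma_A(x,3)=(\mathbf 2,3)$. This last point always lies in $L$. So an interior lattice point of degree 3 exists exactly when $(\mathbf 2,3)$ is interior. ∎

*Proof of Theorem C.* (1) The module $\overline R/R$ has dimension at most $m$. Hence $H^{m+1}_{\mathfrak n}(R)$ surjects onto $H^{m+1}_{\mathfrak n}(\overline R)$, which is the only nonzero local cohomology module of $\overline R$. Thus $\operatorname{reg}R\ge\operatorname{reg}\overline R$. Now apply (3) and Lemma 7.

(2) If $G$ has a triangle $Z$, then $(\mathbf 2,3)$ satisfies the inequality in (F2) with $F=Z$ as an equality, so it is not interior. If $G$ is triangle-free, the left side of every cycle inequality at $(\mathbf 2,3)$ is at least $|Z|\ge4>3$. Since also $0<2<3$, the point is interior. Now apply (3) and Lemma 7.

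(3) By Theorem A, $G$ has no $K_5$ minor and $R=\overline R$. Apply part 2.

(4) Each of the conditions $\operatorname{reg}R\le7$ and $\rho(G)\le7$ implies $m\le10$, the first by part 1. So it suffices to prove $\operatorname{reg}R=\rho(G)$ when $m\le10$. Identifying one vertex from each component changes neither $M$ nor $\rho$, so we may assume that $G$ is connected.

Suppose that $G$ has no $K_5$ minor. If it has no $K_5\setminus e$ minor either, then $R$ is normal by [O1, Theorem 3.8]. Otherwise its cycle rank $m-|V|+1$ is at least 5, so $|V|\le6$. The $K_5$-minor-free graphs on at most six vertices have normal cut algebras, by [SS, Table 1] and the clique-sum theorem [O1, Theorem 3.2]. In both cases part 3 applies.

If $G$ has a $K_5$ minor, then $G=K_5$. This monoid has exactly one hole ([SS, §3], [RaS, Proposition 49]), namely $(\mathbf 2,4)$. So $H^1_{\mathfrak n}(R)\cong\overline R/R$ is concentrated in degree 4, and $H^i_{\mathfrak n}(R)\cong H^i_{\mathfrak n}(\overline R)$ for $i\ge2$. Since $K_5$ contains a triangle, $\kappa(K_5)=4$. Hence $\operatorname{reg}R=\max\{5,7\}=7=\rho(K_5)$. ∎

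## 6. The canonical module of a cycle

*Proof of Theorem D.* The ring $R$ is normal by [O1, Theorem 3.8]. By (F4), we must find the minimal generators of the ideal $J=L\cap\operatorname{int}C$ of $M$.

The cuts of $C_n$ are the subsets of $E$ of even size. Put
$$
s_F(x,k)=\sum_{e\in F}(k-x_e)+\sum_{e\notin F}x_e-k.
$$
By (F1) and (F2), an integer vector $(x,k)$ lies in $J$ exactly when $\sum_e x_e$ is even, $1\le x_e\le k-1$ for all $e$, and $s_F(x,k)>0$ for all odd $F$.

*Membership.* Let $|F|$ be odd and $k\ge2$. The edge coordinates of $w_{F,k}$ sum to $n+k$ modulo 2. Also $s_{F'}(w_{F,k})\ge n-k$ for every $F'$, with equality for $F'=F$. Hence $w_{F,k}\in J$ exactly when $k\equiv n\pmod 2$ and $k\le n-2$.

*Minimality.* There are no elements of $J$ in degree less than 2. If $k\ge3$ and $w_{F,k}-g_A\in J$, then all edge coordinates of this difference lie in $[1,k-2]$. This forces $\delta(A)=F$, which is impossible because $|F|$ is odd.

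*Completeness.* Let $(x,k)$ be a minimal generator of $J$. If $k=2$, it equals $(\mathbf 1,2)=w_{F,2}$. So let $k\ge3$. Switching preserves both $J$ and the proposed list, so we may assume that $\sum_ex_e$ is least among all switchings of $(x,k)$. Any two edges form a cut, and therefore
$$
x_e+x_f\le k\qquad(e\ne f).\tag{4}
$$
If some $x_e=k-1$, then (4) gives $(x,k)=w_{\{e\},k}$, as desired.

Otherwise $1\le x_e\le k-2$ for all $e$, and we show that $(x,k-1)\in J$. For $|F|=1$ we have $s_F(x,k-1)=s_F(x,k)>0$. For $|F|\ge3$, choose three edges of $F$. By (4), their coordinates sum to at most $3k/2$. Each of the other $n-3$ edges contributes at least 1 to $s_F(x,k-1)$. Thus
$$
s_F(x,k-1)\ \ge\ 3(k-1)-\tfrac{3k}2+(n-3)-(k-1)\ =\ \tfrac k2+n-5\ >\ 0.
$$
So $(x,k)=(x,k-1)+g_\emptyset$ is not a minimal generator, a contradiction.

Finally, each admissible $k\ge3$ gives $2^{n-1}$ distinct generators, and $k=2$ gives one when $n$ is even. This yields the stated type. ∎

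## 7. Exponential regularity

**Proposition 8.** *For every $t\ge1$ there is a graph with $32t-4$ edges whose cut algebra has regularity at least $2^{t+1}-1$.*

The construction is in the spirit of the universality results of De Loera and Onn for Markov bases [DO].

*Proof.* Take vertices $a^j_i,b^j_i$ for $1\le j\le t$ and $i\in\mathbb Z/4$, together with a root adjacent to all of them. Add the following edges.

- For each $j$, make the four $a^j_i$ a clique and the four $b^j_i$ a clique.
- For each $j$, join $a^j_i$ to $b^j_l$ whenever $i\notin\{l,l+1\}$.
- For $j<t$, join $a^{j+1}_1$ to $a^j_1$ and $a^j_3$, and join $b^{j+1}_1$ to $b^j_1$ and $b^j_3$.

There are $8t+12t+8t+4(t-1)=32t-4$ edges.

Identify cuts with $0/1$ assignments to the vertices in which the root has value 0. The linear functions of $g_A$ are spanned by the constant 1, the vertex variables, and the products $uv$ over edges $uv$. In particular,
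$$
\begin{aligned}
\ell={}&\sum_j\Big[\big(1-\textstyle\sum_ia^j_i\big)^2+\big(1-\sum_ib^j_i\big)^2+\sum_{i\notin\{l,l+1\}}a^j_ib^j_l\Big]\\
&+\sum_{j<t}\Big[(a^{j+1}_1-a^j_1-a^j_3)^2+(b^{j+1}_1-b^j_1-b^j_3)^2\Big]
\end{aligned}
$$
is a nonnegative linear function of $g_A$.

Let $\Sigma=\{(i,i),(i+1,i):i\in\mathbb Z/4\}$. Define surjections $p,q:\Sigma\to\{0,1\}^2$ by
$$
p(\alpha,\beta)=([\alpha=1],[\beta=1]),\qquad q(\alpha,\beta)=([\alpha\text{ odd}],[\beta\text{ odd}]),
$$
where brackets denote truth values. By recording the indices of the variables equal to 1 on each level, we identify the cuts with $\ell=0$ with the set
$$
\Omega=\{(s_1,\dots,s_t)\in\Sigma^t:\ q(s_j)=p(s_{j+1})\text{ for all }j<t\}.
$$

For $\mu\in\mathbb Z^\Omega$, let $\mu_j\in\mathbb Z^\Sigma$ be its $j$-th marginal. On $\Omega$, each edge product is zero or equals a single vertex variable. So $\mu$ is a linear relation among the generators $g_A$ exactly when every $\mu_j$ has zero row and column sums. This means that $\mu_j=\lambda_j\varepsilon$ with $\lambda_j\in\mathbb Z$, where $\varepsilon(i,i)=1$ and $\varepsilon(i+1,i)=-1$.

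Let $\eta(u,v)=(-1)^{u+v}$ on $\{0,1\}^2$. Summing over fibres gives $p_*\varepsilon=\eta$ and $q_*\varepsilon=2\eta$. Hence every relation satisfies $\lambda_{j+1}=2\lambda_j$.

There is a relation with $\lambda_1=1$. Indeed, the marginals $2^{j-1}\varepsilon$ can be glued one level at a time. Over each point of $\{0,1\}^2$, this only requires an integer matrix with prescribed row and column sums of equal total, and the index sets are nonempty because $p$ and $q$ are surjective.

Suppose that the toric ideal of $R$ is generated by binomials of degree at most $d$. The two monomials of the relation just constructed are then connected by moves of degree at most $d$. All intermediate monomials have $\ell=0$, so every move is supported on $\Omega$. Some move $\mu$ has $\lambda_1\ne0$, and for it
$$
d\ \ge\ \tfrac12\|\mu\|_1\ \ge\ \tfrac12\|\mu_t\|_1\ =\ 4|\lambda_t|\ \ge\ 2^{t+1}.
$$
Since the ideal is generated in degrees at most $\operatorname{reg}R+1$, the claim follows. ∎

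## References

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[BM] F. Barahona and A. R. Mahjoub, On the cut polytope, *Math. Programming* 36 (1986), 157–173.

[DO] J. A. De Loera and S. Onn, Markov bases of three-way tables are arbitrarily complicated, *J. Symbolic Comput.* 41 (2006), 173–181.

[FG] X. Fu and L. A. Goddyn, Matroids with the circuit cover property, *European J. Combin.* 20 (1999), 61–73.

[KR] M. Koley and T. Römer, Seminormality, canonical modules, and regularity of cut polytopes, arXiv:2009.02234.

[L] S. Lee, Degreewise cut-semigroup saturation for $K_5$-minor-free graphs and Seymour's planar edge-colouring conjecture, arXiv:2609.12732.

[LM] M. Lasoń and M. Michałek, A note on seminormality of cut polytopes, arXiv:2012.07907.

[O1] H. Ohsugi, Normality of cut polytopes of graphs is a minor closed property, *Discrete Math.* 310 (2010), 1160–1166.

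[O2] H. Ohsugi, Gorenstein cut polytopes, *European J. Combin.* 38 (2014), 122–129.

[RaS] J. Rauh and S. Sullivant, Lifting Markov bases and higher codimension toric fiber products, arXiv:1404.6392.

[RS] T. Römer and S. Saeedi Madani, Retracts and algebraic properties of cut algebras, *European J. Combin.* 69 (2018), 214–236.

[SS] B. Sturmfels and S. Sullivant, Toric geometry of cuts and splits, *Michigan Math. J.* 57 (2008), 689–709.
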